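\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{mtheo}[lemma]{Theorem (Classification of stable triples)}
\newtheorem{btheo}[lemma]{Theorem (Onset of stability)}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{nota}[lemma]{Notation}
\newtheorem{formats}[lemma]{Change of format}
\newtheorem{types}[lemma]{Types}
\newtheorem{addtri}[lemma]{Additive triples}
\newtheorem{oldbounds}[lemma]{Earlier bounds}

\newcommand{\g}{{\sf g}}
\newcommand{\HW}{{\sf H}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\newcommand{\scc}{{\sf c}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
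\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{\textbf{Stable triples of Kronecker coefficients\\ and additive sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vallejo and Manivel proved that every additive matrix determines a stable triple
for Kronecker coefficients.
In this paper we show that all stable triples are obtained from 3-dimensional
additive sets by means of divided differences.
This gives a finite necessary and sufficient condition for stability in which no
Kronecker coefficient appears.
We also prove that, if two partitions of a stable triple have at most $p$ and $q$
parts, then stability starts after at most $2\binom{p+q-2}{p-1}m$ steps from any
triple of size $m$.
We identify the best constant in such a bound up to a factor of $4$, and show that
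for $p=q$ it is exponential in $p$, already for additive matrices.
For each individual stable triple we find the exact asymptotic onset of stability.

\smallskip
AMS subject classification: 05E10, 20C30, 14L24.

{\em Key Words}: Kronecker coefficient, Stable triple, Discrete tomography,
Additivity, Divided difference, Highest weight vector.
\end{abstract}

\section{Introduction}

Given partitions $\lambda$, $\mu$, $\nu$ of $m$, the Kronecker coefficient
\[
\g(\lambda,\mu,\nu)=\pair{\chi^\lambda\otimes\chi^\mu}{\chi^\nu}
\]
is the multiplicity of the irreducible character $\chi^\nu$ of the symmetric group
${\sf S}_m$ in $\chi^\lambda\otimes\chi^\mu$.
We call $\xi=(\lambda,\mu,\nu)$ a \emph{triple} of size $|\xi|=m$, and we add triples
part by part.
Following Stembridge~\cite{stem}, a non-empty triple $\theta=(\alpha,\beta,\gamma)$ is
\emph{stable} if $\g(\theta)>0$ and, for each triple $\xi$, there is an integer
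$L\ge0$ such that
\[
\g(\xi+n\theta)=\g(\xi+L\theta)\quad\text{for all } n\ge L.
\]
The least such $L$ is the \emph{onset} of stability, denoted $L(\xi,\theta)$.

The first example, $((1),(1),(1))$, is due to Murnaghan~\cite{mur} and
Littlewood~\cite{lit}.
A large supply of examples comes from discrete tomography.
A matrix $A=(a_{i,j})$ of nonnegative integers is \emph{additive} if, for some real
numbers $x_i$, $y_j$, the inequality $a_{i,j}>a_{k,l}$ always implies
$x_i+y_j>x_k+y_l$.
The \emph{triple of} $A$ consists of its row sums, its column sums and its entries,
each listed in decreasing order.
Vallejo's additive stability theorem~\cite[Thm.~1.1]{val} says that the triple of a
non-zero additive matrix is stable.
Manivel~\cite{man1} obtained this independently, by a method that goes back
to~\cite{man0}, and further families were constructed in~\cite{man2,pel2}.
Sam and Snowden~\cite{ss} then proved Stembridge's conjecture that $\theta$ is stable
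if and only if
\begin{equation}\label{eq:ss}
\g(n\theta)=1\quad\text{for all } n\ge1;
\end{equation}
see also~\cite{bv,par,pel1}.

Two problems remain.
The first is to describe the stable triples.
Condition~\eqref{eq:ss} involves infinitely many Kronecker coefficients.
It can be decided in principle by computing the dimension of a ring of
invariants~\cite[\S4.1]{ss}, but this yields no description, and even the
classification of the families of largest dimension is left open in~\cite[\S1]{man2}.
The second problem is to estimate $L(\xi,\theta)$.
To our knowledge, explicit bounds have been found only for special
triples~\cite{bor,bri1,pp,pel1,vdiag}.
Pelletier~\cite{pel1} gave a general geometric condition, and turned it into a
numerical bound for two triples.
In this paper we treat both problems for all stable triples.

We need some definitions.
Fix a \emph{format} $(p,q,r)$, that is, upper bounds for the lengths of the three
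partitions.
We identify a triple $(\lambda,\mu,\nu)$ of this format with the linear form
$\sum\lambda_i\sa_i+\sum\mu_j\sbb_j+\sum\nu_k\scc_k$ in $p+q+r$ variables, and write
$\pair\tau\xi$ for the value of a linear form $\xi$ at a vector
$\tau=(x,y,z)\in\RR^p\times\RR^q\times\RR^r$.
Let
\[
S(\tau)=\{(i,j,k)\mid x_i+y_j+z_k>0\}.
\]
These are the \emph{additive sets} of Fishburn, Lagarias, Reeds and
Shepp~\cite{flrs}.
Let $\inv(\tau)$ be the number of pairs $i<i'$ with $x_i<x_{i'}$, plus the
corresponding numbers for $y$ and $z$.
We define a polynomial $\Theta(\tau)$ recursively.
If $x$, $y$, $z$ are weakly decreasing, then
\[
\Theta(\tau)=\prod_{(i,j,k)\in S(\tau)}(\sa_i+\sbb_j+\scc_k).
\]
If $x_i<x_{i+1}$ and $\tau'$ is obtained by interchanging these two entries, then
\[
\Theta(\tau)=\frac{\Theta(\tau')-\Theta(\tau')|_{\sa_i\leftrightarrow\sa_{i+1}}}
{\sa_i-\sa_{i+1}},
\]
and likewise for $y$ and $z$.
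The order of the steps does not matter (Proposition~\ref{prop:class}).
We say that $\tau$ is \emph{critical} if $|S(\tau)|=\inv(\tau)+1$.
In this case $\Theta(\tau)$ is a linear form.
Our main result is

\begin{mtheo}\label{thm:main}
A non-empty triple $\theta$ of format $(p,q,r)$ is stable if and only if there are
critical vectors $\tau_1,\dots,\tau_N$, not necessarily distinct, such that
\[
\theta=\Theta(\tau_1)+\dots+\Theta(\tau_N)
\quad\text{and}\quad
\pair{\tau_s}\theta>0\ \text{ for all } s.
\]
\end{mtheo}

In each format there are finitely many polynomials $\Theta(\tau)$, so the condition
amounts to finitely many systems of linear inequalities (Paragraph~\ref{par:types}).
Additive stability corresponds to a special choice of the $\tau_s$
(Paragraph~\ref{par:additive}).

We turn to the onset.
A \emph{sum matrix} is a real matrix of the form $u=(x_i+y_j)$.
A non-constant sum matrix $u$ is \emph{rigid} if every sum matrix that has equal
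entries wherever $u$ does is of the form $(au_{i,j}+b)$.
Up to normalization, rigid matrices are the extremal edges of Klyachko~\cite{kly} and
the maximal relaxations of Manivel~\cite{man1}.
The \emph{spread} of $u$ is the largest difference between two entries divided by the
smallest positive difference.
Let $\kappa(p,q)$ be the maximum spread of a rigid $p\times q$ matrix, and set
$\kappa(1,1)=1$.

\begin{btheo}\label{thm:bound}
{\rm(a)} Let $\theta=(\alpha,\beta,\gamma)$ be stable, with $\ell(\alpha)\le p$ and
$\ell(\beta)\le q$.
Then, for every triple $\xi$, with any number of parts,
\[
L(\xi,\theta)\le 2\kappa(p,q)\,|\xi|\le 2\binom{p+q-2}{p-1}|\xi|.
\]

{\rm(b)} If $p\ge2$ and $q\ge3$, there are an additive matrix of size at most
$p\times q$, with triple $\theta$, and a non-empty triple $\xi$, such that
$L(k\xi,\theta)\ge\frac12\kappa(p,q)\,|k\xi|$ for all $k\ge1$.
\end{btheo}

We also show that $\kappa(p,q)\ge\lfloor\frac{p+q-2}{p-1}\rfloor^{p-1}$ for
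$2\le p\le q$.
Hence, for fixed $p$, the best constant has order exactly $q^{p-1}$, and for $p=q$ it
is exponential in $p$.
In fact, no polynomial in $|\xi|$ and $|\theta|$ bounds the onset.
Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers.

\begin{coro}\label{cor:fib}
For each $p\ge3$ there is an additive $p\times p$ matrix with entries $1,2,\dots,p^2$,
whose triple $\theta$ satisfies $L(\xi,\theta)\ge F_{2p-2}$ for
$\xi=((1,1),(1,1),(2))$.
\end{coro}

For an individual stable triple the onset can be found asymptotically.
A non-empty triple with positive Kronecker coefficient is \emph{prime} if it is not a
sum of two such triples.
A stable triple is a sum of primes in only one way (Lemma~\ref{lem:prime}).

\begin{theo}\label{thm:slope}
Let $\theta$ be stable, let $\xi$ be a triple, and fix a format containing both.
Let $t_0$ be the infimum of the numbers $t\ge0$ such that each prime summand of
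$\theta$ equals $\Theta(\tau)$ for some critical $\tau$ with $\pair\tau\theta>0$ and
$\pair\tau{\xi+t\theta}>0$.
Then $L(k\xi,\theta)\le kt_0+1$ for all $k\ge1$.
If $\g(\xi+n\theta)>0$ for some $n$, then
\[
\lim_{k\to\infty}\frac{L(k\xi,\theta)}k=t_0.
\]
\end{theo}

The closest precedent for Theorem~\ref{thm:main} is the work of Belkale on eigenvalue
problems.
He constructed rigid divisors from Schubert conditions of codimension
one~\cite{bel1}.
For parabolic bundles on the projective line he classified the irreducible ones by
such a condition together with a strict inequality~\cite[Prop.~4.6.5]{bel2}.
Kiers~\cite{kie} extended the construction to branching cones, and computed the classes
of the divisors by equivariant Schubert calculus.
We follow the same point of view.
What we add is a converse for Kronecker coefficients that covers all stable triples,
prime or not, and the estimates for the onset.

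The paper is organized as follows.
Section~\ref{sec:rep} collects what we need about highest weight vectors.
In Section~\ref{sec:tomo} we attach a variety to each additive set and interpret
$\Theta(\tau)$.
In Section~\ref{sec:geom} we show that the zero set of a fixed factor is one of these
varieties.
Theorems~\ref{thm:main} and~\ref{thm:slope} are proved in Section~\ref{sec:proof}.
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two halves of
Theorem~\ref{thm:bound}.
Section~\ref{sec:rel} compares our results with the known ones.

\section{Representation theory}\label{sec:rep}

We write $\NN$ for the positive integers, $\NN_0=\NN\cup\{0\}$ and
$[n]=\{1,\dots,n\}$.
Fix a format $(p,q,r)$.
The group $G=GL_p\times GL_q\times GL_r$ acts on $W=\CC^p\otimes\CC^q\otimes\CC^r$.
Let $B\subseteq G$ consist of the triples of lower triangular matrices, and let $T$ be
the diagonal torus.
A \emph{cell} is an element $e=(i,j,k)$ of $[p]\times[q]\times[r]$.
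It determines a coordinate $v_e$ on $W$, of weight $\omega_e=\sa_i+\sbb_j+\scc_k$.
A triple $\eta$ defines a character $b\mapsto b^\eta$ of $B$, and we set
\[
\HW(\eta)=\{h\in\CC[W]\mid h(bv)=b^\eta h(v)\text{ for all } b\in B,\ v\in W\}.
\]
The non-zero elements of $\HW(\eta)$ are the \emph{highest weight vectors} of weight
$\eta$.
By Schur--Weyl duality (see, for example,~\cite[\S2]{man1}),
\[
\dim\HW(\eta)=\g(\eta),
\]
and every $B$-eigenvector in $\CC[W]$ lies in $\HW(\eta)$ for some triple $\eta$.
Weights add under multiplication.
Since $B$ is connected, each factor of a highest weight vector is a highest weight
vector.
In particular, if $0\ne f\in\HW(\theta)$, then $\g(\xi+n\theta)\le\g(\xi+(n+1)\theta)$,
with equality if and only if $f$ divides every element of $\HW(\xi+(n+1)\theta)$.

\begin{exam}\label{ex:det}
Let $\sigma\subseteq[p]\times[q]$ be a Young diagram with $s\le r$ boxes.
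The determinant $\Delta_\sigma=\det(v_{i,j,k})_{(i,j)\in\sigma,\,k\in[s]}$ is an
irreducible highest weight vector of weight $\theta(\sigma)=(\sigma,\sigma',(1^s))$,
where $\sigma'$ is the conjugate of $\sigma$.
Different diagrams give non-proportional polynomials.
\end{exam}

The first assertion of the next lemma is due to Stembridge, who also studies
decompositions of stable triples in~\cite[\S9]{stem}.

\begin{lemma}\label{lem:prime}
Let $\theta$ be stable.
Then $\g(n\theta)=1$ for all $n\in\NN$.
Let $f=\prod_s f_s^{m_s}$ span $\HW(\theta)$, where the $f_s$ are non-proportional
irreducible polynomials and $m_s\ge1$, and let $\theta_s$ be the weight of $f_s$.
Then, for all $n_s\in\NN_0$, the space $\HW(\sum n_s\theta_s)$ is spanned by
$\prod f_s^{n_s}$.
Moreover, $\theta=\sum m_s\theta_s$ is the only decomposition of $\theta$ into primes.
\end{lemma}

\begin{proof}
Let $0\ne f\in\HW(\theta)$.
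If $h\in\HW(n\theta)$ is not proportional to $f^n$, then the products
$h^if^{n(k-i)}$, $0\le i\le k$, are linearly independent.
So $\g(kn\theta)>k$ for all $k$, which contradicts stability.
For large $n$, multiplication by $f^n/\prod f_s^{n_s}$ embeds $\HW(\sum n_s\theta_s)$
in $\HW(n\theta)$.
This gives the second assertion, and shows that each $\theta_s$ is prime.
Finally, given a decomposition of $\theta$ into primes, choose a highest weight vector
for each summand.
These polynomials are irreducible and their product is proportional to $f$.
\end{proof}

\begin{nota}\label{not:prime}
For a stable triple $\theta$ we keep the notation $f$, $f_s$, $m_s$, $\theta_s$ of
Lemma~\ref{lem:prime}.
We write $\ord_s(h)$ for the multiplicity of $f_s$ in $h$.
\end{nota}

\section{Discrete tomography and divided differences}\label{sec:tomo}

Note that $S(\tau)=\{e\mid\pair\tau{\omega_e}>0\}$.
We define
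\[
W_\tau=\{v\in W\mid v_e=0\text{ for all } e\in S(\tau)\}
\quad\text{and}\quad
Z_\tau=\overline{B\cdot W_\tau}.
\]

\begin{lemma}\label{lem:vanish}
If $h\in\HW(\eta)$ and $\pair\tau\eta>0$, then $h$ vanishes on $Z_\tau$.
\end{lemma}

\begin{proof}
The exponents of a monomial of $h$ form a 3-dimensional matrix $(n_e)$ with marginals
$\eta$, that is, $\sum n_e\omega_e=\eta$.
Since $\pair\tau\eta>0$, we have $n_e>0$ for some $e\in S(\tau)$.
Thus $h$ vanishes on $W_\tau$, and therefore on $Z_\tau$.
\end{proof}

\begin{formats}\label{par:format}
Let $\widehat W$ be the tensor space of a larger format, and let
${\rm pr}\colon\widehat W\to W$ forget the new coordinates.
Since the matrices in $\widehat B$ are lower triangular, ${\rm pr}$ is equivariant for
the surjection $\widehat B\to B$ that takes upper left blocks.
Hence a highest weight vector on $W$ is one on $\widehat W$, with the same weight and
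the same factors.
If $\widehat\tau$ extends $\tau$ and $S(\widehat\tau)=S(\tau)$, then
$Z_{\widehat\tau}={\rm pr}^{-1}(Z_\tau)$.
Such an extension always exists: take the new entries sufficiently negative.
\end{formats}

Let $P_\tau\subseteq G$ be the parabolic subgroup whose first factor is defined by
$g_{i,i'}=0$ whenever $x_i>x_{i'}$, and whose other factors are defined in the same way
by $y$ and $z$.
It stabilizes $W_\tau$.
The Schubert cell $BP_\tau/P_\tau$ has dimension $\inv(\tau)$.
Let $\Omega_\tau$ be its closure in $G/P_\tau$, and let
\[
E_\tau=\{(gP_\tau,v)\in\Omega_\tau\times W\mid g^{-1}v\in W_\tau\}.
\]
This variety is irreducible, of dimension $\dim W-|S(\tau)|+\inv(\tau)$.
The projection $\pi_\tau\colon E_\tau\to W$ is proper and its image is $Z_\tau$.
The following is the usual computation of an equivariant class by divided differences;
see~\cite[\S6.3]{bri2}.

\begin{prop}\label{prop:class}
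In $H_T^*(W)=\ZZ[\sa,\sbb,\scc]$ we have $\Theta(\tau)=(\pi_\tau)_*[E_\tau]$.
If $\tau$ is critical, then $\Theta(\tau)\ne0$ if and only if $Z_\tau$ is a
hypersurface.
In that case $Z_\tau$ is the zero set of an irreducible highest weight vector $f_\tau$,
and $\Theta(\tau)$ is the weight of $f_\tau^{\,d}$, where $d$ is the degree of
$E_\tau\to Z_\tau$.
\end{prop}

\begin{proof}
If $\inv(\tau)=0$, then $E_\tau=W_\tau$ is a coordinate subspace, whose class is
$\prod_{e\in S(\tau)}\omega_e$.
Suppose that $x_i<x_{i+1}$, and let $\tau'$ be obtained by interchanging these entries.
Let $Q$ be the minimal parabolic subgroup generated by $B$ and the corresponding
transposition, and use this transposition to identify $G/P_{\tau'}$ with $G/P_\tau$.
Since $\inv(\tau)=\inv(\tau')+1$, the action map
$Q\times^B\Omega_{\tau'}\to\Omega_\tau$ is birational.
So is the induced map $Q\times^BE_{\tau'}\to E_\tau$, which commutes with the maps
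to $W$.
The line $Q/B$ has two $T$-fixed points, with tangent weights $\pm(\sa_i-\sa_{i+1})$.
Localization at these points shows that $(\pi_\tau)_*[E_\tau]$ is the divided
difference of $(\pi_{\tau'})_*[E_{\tau'}]$.
The same holds for $y$ and $z$, and the first assertion follows by induction.

If $\tau$ is critical, then $\dim E_\tau=\dim W-1$.
So $\Theta(\tau)$ equals $d[Z_\tau]$ if $Z_\tau$ is a hypersurface, and is zero
otherwise.
The reduced equation of a $B$-stable hypersurface is a highest weight vector, and the
class of the hypersurface is its weight.
\end{proof}

\begin{types}\label{par:types}
Consider the arrangement formed by the hyperplanes
\[
x_i+y_j+z_k=0,\qquad x_i=x_{i'},\qquad y_j=y_{j'},\qquad z_k=z_{k'}.
\]
The \emph{type} of $\tau$ is the relatively open face that contains it.
There are finitely many types, and $S(\tau)$, $\inv(\tau)$, $\Theta(\tau)$ depend only
on the type.
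Deciding whether a given type contains a vector $\tau$ with $\pair\tau\theta>0$ is a
problem in linear programming.
Since a non-zero $\Theta(\tau)$ with $\tau$ critical is a non-empty triple, the
condition in Theorem~\ref{thm:main} is a finite one.

The intersection $O$ of all the hyperplanes consists of the vectors with $x$, $y$, $z$
constant and $x_1+y_1+z_1=0$.
Every triple vanishes on $O$.
A vector $\rho\notin O$ is \emph{extremal} if the intersection of the hyperplanes
containing it is $\RR\rho+O$.
Up to positive scalars and $O$ there are finitely many extremal vectors.
Modulo $O$, each $\tau$ is a sum of extremal vectors from the closure of its type.
\end{types}

The next proposition is a version, for hypersurfaces, of the estimate by
Hilbert--Mumford weights in~\cite[\S3.1]{pel1}.

\begin{prop}\label{prop:onset}
Let $f=\prod_s f_s^{m_s}$ be the factorization of a highest weight vector of non-empty
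weight $\theta$.
Suppose that for each $s$ there is a vector $\tau_s$ with
$Z_{\tau_s}\supseteq\{f_s=0\}$ and $\pair{\tau_s}\theta>0$.
Let $\xi$ be a triple of the given format, and let $n\in\NN_0$ satisfy
$\pair{\tau_s}{\xi+n\theta}\ge0$ for all $s$.
Then $\g(\xi+(n+1)\theta)=\g(\xi+n\theta)$.
\end{prop}

\begin{proof}
Let $0\ne h\in\HW(\xi+(n+1)\theta)$, and let $o_s$ be the multiplicity of $f_s$ in $h$.
Choose $s$ with $o_s/m_s$ minimal.
Then $h^{m_s}/f^{o_s}$ is a polynomial not divisible by $f_s$, so it does not vanish on
$Z_{\tau_s}$.
By Lemma~\ref{lem:vanish},
\[
\pair{\tau_s}{\xi+n\theta}+(1-o_s/m_s)\pair{\tau_s}\theta\le0.
\]
Hence $o_s/m_s\ge1$.
By the choice of $s$, the polynomial $f$ divides $h$.
\end{proof}

\section{Geometry of fixed factors}\label{sec:geom}

\begin{defi}
An irreducible polynomial $f_0$ is a \emph{fixed factor} of a triple $\eta$ if
$\g(\eta)>0$ and $f_0$ divides every element of $\HW(j\eta)$, for all $j\in\NN$.
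\end{defi}

We use the stratification of Kempf, Hesselink, Kirwan and
Ness~\cite{hes,kem,kir,nes} in the following form.
For a one-parameter subgroup $\varphi$ of $G$, let $P(\varphi)$ be the group of all $g$
such that $\lim_{t\to0}\varphi(t)g\varphi(t)^{-1}$ exists.

\begin{theo}\label{thm:kn}
{\em\cite[\S\S12--13]{kir}}
Let $U$ be a $G$-module and let $X\subseteq\PP(U)$ be a smooth irreducible closed
$G$-stable subvariety.
The unstable locus of $X$ is a finite disjoint union of smooth, irreducible, locally
closed, $G$-stable strata.
For each stratum $\mathcal S$ there are a one-parameter subgroup $\varphi$, a component
$C$ of its fixed locus in $X$, and a non-empty open subset $C^\circ\subseteq C$, such
that:

{\rm(i)} $\varphi$ acts with positive weight on the lines of $U$ that belong to $C$;

{\rm(ii)} the set $Y=\{w\in X\mid\lim_{t\to0}\varphi(t)w\in C^\circ\}$ is
$P(\varphi)$-stable, and the action map $G\times^{P(\varphi)}Y\to\mathcal S$ is an
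isomorphism.
\end{theo}

\begin{prop}\label{prop:fixed}
Let $f_0$ be a fixed factor of $\eta$, of weight $\theta_0$.
Then there is a critical vector $\tau$ such that
\[
Z_\tau=\{f_0=0\},\qquad\Theta(\tau)=\theta_0,\qquad\pair\tau\eta>0.
\]
Moreover, there is a cell $e$ such that $\theta_0-\omega_e$ is a sum, possibly empty,
of weights $\omega_{e'}$ with $\pair\tau{\omega_{e'}}=0$.
\end{prop}

\begin{proof}
If $pqr=1$, take $\tau=(0,0,1)$.
Assume $pqr>1$, and let $D=\{f_0=0\}$.

\emph{The stratum.}
Let $V_\eta$ be the irreducible $G$-module of highest weight $\eta$.
Choose $0\ne u_\eta\in V_\eta^*$ with $bu_\eta=b^{-\eta}u_\eta$ for all $b\in B$, and
let $P$ be the stabilizer of the line $\CC u_\eta$.
The group $P$ is block lower triangular, with one block for each run of equal parts of
$\eta$, zeros included.
We embed $X=\PP(W)\times G/P$ in $\PP({\rm Sym}^{|\eta|}W\otimes V_\eta^*)$ by
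$([v],gP)\mapsto[v^{|\eta|}\otimes gu_\eta]$.
By the Borel--Weil theorem, restriction to $\PP(W)\times\{P\}$ identifies the invariant
sections of $\mathcal O_X(j)$ with $\HW(j\eta)$.
Hence the common zero set $M$ of the spaces $\HW(j\eta)$, $j\in\NN$, is $P$-stable, and
$([v],gP)$ is unstable if and only if $g^{-1}v\in M$.
Since $D\subseteq M\ne W$, the hypersurface $D$ is a component of $M$, and so it is
$P$-stable.
Therefore
\[
\widetilde D=\{([v],gP)\mid g^{-1}v\in D\}\cong G\times^P\PP(D)
\]
is an irreducible hypersurface of $X$, and a component of the unstable locus.
Some stratum $\mathcal S$ is then open and dense in $\widetilde D$.
Let $\varphi$, $C$, $C^\circ$, $Y$ be its data.

\emph{The vector $\tau$.}
After conjugating these data, we may assume that $C^\circ$ contains a point
$([v_0],P)$.
Then $\varphi$ takes values in $P$.
After conjugating by an element of $P$, we may assume that
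\[
\varphi(t)=\bigl({\rm diag}(t^{-x_i}),\,{\rm diag}(t^{-y_j}),\,{\rm diag}(t^{-z_k})\bigr),
\]
where $\tau=(x,y,z)$ is weakly increasing on each block of $P$.
The scalar matrices in $G$ act trivially on ${\rm Sym}^{|\eta|}W\otimes V_\eta^*$.
So we may add a constant to $x$, and assume that $\varphi$ fixes $v_0$.
Then $v_0$ is supported on cells $e'$ with $\pair\tau{\omega_{e'}}=0$.
Moreover $P(\varphi)=P_\tau$, and $Y$ is a non-empty open subset of
$\PP(W_\tau)\times P_\tau P/P$.
The weight of $\varphi$ on $v_0^{|\eta|}\otimes u_\eta$ is $\pair\tau\eta$, which is
positive by~(i).

\emph{Birationality.}
Let $Y_0$ and $D_0$ be the sets of all $v\ne0$ such that $([v],P)$ lies in $Y$ and in
$\mathcal S$, respectively.
They are dense open subsets of $W_\tau$ and $D$.
By~(ii), each point of $\mathcal S$ lies in $gY$ for exactly one coset $gP_\tau$.
For a point $([v],P)$ this coset has a representative in $P$, because
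$g^{-1}P\in P_\tau P/P$.
Thus the map
\[
P\times^{P\cap P_\tau}Y_0\longrightarrow D_0
\]
is bijective.
As $\tau$ is weakly increasing on each block, the Lie algebra of $P$ is the sum of
those of $B$ and $P\cap P_\tau$.
So the $B$-orbit of the base point is open in $P/(P\cap P_\tau)$.
Restricting to this orbit, we see that $\pi_\tau$ maps a dense open subset of $E_\tau$
injectively onto a dense subset of $D$.
Hence $Z_\tau=D$, and $E_\tau\to D$ is birational.
Comparing dimensions shows that $\tau$ is critical, and Proposition~\ref{prop:class}
gives $\Theta(\tau)=\theta_0$.

\emph{The last assertion.}
The stratum $\mathcal S$ is smooth, is open in $\widetilde D$, and contains
$([v_0],P)$.
Hence $D$ is smooth at $v_0$.
Since $f_0$ is irreducible, some derivative $\partial f_0/\partial v_e$ is non-zero at
$v_0$.
This derivative has weight $\theta_0-\omega_e$, and one of its monomials involves only
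cells in the support of $v_0$.
\end{proof}

We now refine this result so as to separate one prime summand from the others.

\begin{prop}\label{prop:ray}
Let $\theta$ be stable, fix an index $s$, and put $\theta^-=\theta-m_s\theta_s$.
Let $\eta$ be a triple such that $f_s$ is a fixed factor of $\eta+N\theta^-$ for all
large $N$.
Then there are a critical vector $\tau$ with $\Theta(\tau)=\theta_s$, and an extremal
vector $\rho$ in the closure of its type, such that:

{\rm(i)} $Z_\rho\supseteq\{f_s=0\}$ and $\pair\rho\eta>0$;

{\rm(ii)} $\pair\rho{\theta_{s'}}=0$ for all $s'\ne s$;

{\rm(iii)} $\pair\rho{\theta_s}=\pair\rho{\omega_e}>0$ for some cell $e$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:fixed} to $\eta+N\theta^-$.
By Paragraph~\ref{par:types}, the closure of the type of the resulting vector $\tau$
contains an extremal vector $\rho$ with $\pair\rho{\eta+N\theta^-}>0$.
By finiteness, we may assume that the same $\rho$ and the same type occur for
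infinitely many $N$.
We fix one of the corresponding vectors $\tau$.

Since $S(\rho)\subseteq S(\tau)$, we have $Z_\rho\supseteq Z_\tau=\{f_s=0\}$.
By Lemma~\ref{lem:vanish}, the weight of any highest weight vector not divisible by
$f_s$ is nonpositive at $\rho$.
In particular $\pair\rho{\theta_{s'}}\le0$ for $s'\ne s$.
Letting $N$ grow, we obtain~(ii) and $\pair\rho\eta>0$.
Next, write a non-zero element of $\HW(\eta+N\theta^-)$ as $f_s^{\,o}h$, with $h$ not
divisible by $f_s$.
Its weight is positive at $\rho$ and that of $h$ is not, so $\pair\rho{\theta_s}>0$.
Finally, $\pair\tau{\omega_{e'}}=0$ implies $\pair\rho{\omega_{e'}}=0$.
So~(iii) follows from the last assertion of Proposition~\ref{prop:fixed}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be stable.
By Lemma~\ref{lem:prime}, each $f_s$ is a fixed factor of $\theta$.
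Proposition~\ref{prop:fixed} gives a critical vector $\tau_s$ with
$\Theta(\tau_s)=\theta_s$ and $\pair{\tau_s}\theta>0$.
We list each $\tau_s$ exactly $m_s$ times.

Conversely, suppose that $\theta=\sum\Theta(\tau_s)$ as in the theorem, and discard the
summands that are zero.
By Proposition~\ref{prop:class}, a product $f$ of powers of the $f_{\tau_s}$ lies in
$\HW(\theta)$.
Thus $\g(\theta)>0$, and $f$ satisfies the hypothesis of Proposition~\ref{prop:onset}.
By Paragraph~\ref{par:format}, it continues to do so in a format that contains any
given triple $\xi$.
Hence $\g(\xi+n\theta)$ is constant for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
By Proposition~\ref{prop:fixed}, $t_0$ is finite.
If $\tau$ is critical and $\Theta(\tau)=\theta_s$, then $Z_\tau=\{f_s=0\}$, by
Proposition~\ref{prop:class} and Lemma~\ref{lem:prime}.
So Proposition~\ref{prop:onset} gives $L(k\xi,\theta)\le\lceil kt\rceil$ for all
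$t>t_0$.
Hence $L(k\xi,\theta)\le kt_0+1$.

Now suppose that $0\ne h_0\in\HW(\xi+n_0\theta)$, and let
$t_1=\liminf_k L(k\xi,\theta)/k$.
We must show that $t_0\le t_1$.
Fix $s$.
For $0\ne h\in\HW(k\xi+n\theta)$, with $k\ge1$ and $n\ge0$, put
\[
d(h)=n-\ord_s(h)/m_s.
\]
This quantity is additive on products.
Moreover $d(h)\le L(k\xi,\theta)$, because $f^{\,n-L(k\xi,\theta)}$ divides $h$
whenever the exponent is positive.
Apply this inequality to $h^jh_0^i$, with $0\le i<k$, and let $j$ grow.
We get
\begin{equation}\label{eq:pole}
d(h)\le kt_1.
\end{equation}

Let $t>t_1$ be rational, choose $k\in\NN$ with $kt\in\NN$, and put
$\eta=k(\xi+t\theta)$.
We claim that $f_s$ is a fixed factor of $\eta+N\theta^-$ for all large $N$.
The rational function $h_0^kf^{\,k(t-n_0)}$ has weight $\eta$.
Its order along $f_s$ is $km_s(t-d(h_0))$, which is positive by~\eqref{eq:pole}.
Its poles are therefore cleared by $(f/f_s^{m_s})^N$, and $\g(\eta+N\theta^-)>0$ for
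large $N$.
If $0\ne h\in\HW(j(\eta+N\theta^-))$, then $hf_s^{\,jNm_s}$ lies in
$\HW(jk\xi+(jkt+jN)\theta)$, and~\eqref{eq:pole} reads
\[
jkt-\ord_s(h)/m_s\le jkt_1.
\]
Thus $\ord_s(h)>0$, and the claim is proved.

Let $\tau$ and $\rho$ be given by Proposition~\ref{prop:ray}.
Then $\pair\rho\theta>0$ and $\pair\rho{\xi+t\theta}>0$.
For small $\epsilon>0$, the vector $\rho+\epsilon\tau$ satisfies the same two
inequalities.
It has the type of $\tau$, so it is critical and $\Theta(\rho+\epsilon\tau)=\theta_s$.
As $s$ was arbitrary, $t_0\le t$.
Hence $t_0\le t_1$.
\end{proof}

\section{Rigid matrices and the bound for stability}\label{sec:upper}

We prove Theorem~\ref{thm:bound}(a) in a stronger form, in which the prime summands
have independent coefficients.

\begin{theo}\label{thm:multi}
Let $\theta=(\alpha,\beta,\gamma)$ be stable, with $\ell(\alpha)\le p$ and
$\ell(\beta)\le q$.
Let $\xi$ be any triple, and put $L=\lfloor2\kappa(p,q)|\xi|\rfloor$.
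Then, for all $n_s\in\NN_0$,
\[
\textstyle
\g\bigl(\xi+\sum_sn_s\theta_s\bigr)=\g\bigl(\xi+\sum_s\min\{n_s,L\}\,\theta_s\bigr).
\]
In particular, $L(\xi,\theta)\le L$.
\end{theo}

\begin{proof}
Write $\kappa=\kappa(p,q)$, fix $s$, and work first in the format
$(p,q,\ell(\gamma))$.
By Lemma~\ref{lem:prime}, Proposition~\ref{prop:ray} applies with $\eta=\theta_s$.
Let $\rho=(x,y,z)$ be the extremal vector that it provides.
We scale $\rho$ so that $\pair\rho{\theta_s}=\pair\rho{\omega_e}=1$, and add an element
of $O$ so that $\max x=\max y=0$.
We claim that
\begin{equation}\label{eq:small}
-\kappa\le x_i\le0,\qquad-\kappa\le y_j\le0,\qquad0\le z_k\le\kappa.
\end{equation}
Let $u=(x_i+y_j)$.
Suppose first that some $-z_k$ is not an entry of $u$.
Let $z'$ be the indicator vector of $\{k'\mid z_{k'}=z_k\}$.
Then $(0,0,z')$ is not in $O$, and it lies on every hyperplane of the arrangement that
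contains $\rho$.
By extremality and our normalization, $\rho=(0,0,z')$.
So~\eqref{eq:small} holds.

Suppose now that, for each $k$, there is a position $c_k$ with $z_k=-u_{c_k}$.
Then $1=\pair\rho{\omega_e}$ is a difference of two entries of $u$, and $u$ is not
constant.
Let $u'=(x'_i+y'_j)$ have equal entries wherever $u$ does, and put $z'_k=-u'_{c_k}$.
Then $(x',y',z')$ lies on every hyperplane that contains $\rho$, so it belongs to
$\RR\rho+O$.
This shows that $u$ is rigid.
Hence $\max u-\min u\le\kappa$, and~\eqref{eq:small} follows because $\max u=0$.

Next, pass to a format that also contains $\xi$.
Extend $\rho$ to $\widehat\rho$ by giving the value $-\kappa$ to the new entries of $x$
and $y$, and the value $0$ to the new entries of $z$.
By~\eqref{eq:small}, $S(\widehat\rho)=S(\rho)$ and
$\pair{\widehat\rho}\xi\ge-2\kappa|\xi|$.
By Paragraph~\ref{par:format}, $Z_{\widehat\rho}\supseteq\{f_s=0\}$.
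If $n_s\ge L$, then Proposition~\ref{prop:ray}(ii) gives
\[
\textstyle
\bigl\langle\widehat\rho,\ \xi+\sum_{s'}n_{s'}\theta_{s'}+\theta_s\bigr\rangle
\ge-2\kappa|\xi|+n_s+1>0.
\]
By Lemma~\ref{lem:vanish}, $f_s$ divides every highest weight vector of this weight.
So increasing $n_s$ by one does not change the Kronecker coefficient.
The theorem follows.
\end{proof}

It remains to estimate $\kappa(p,q)$.

\begin{nota}\label{not:V}
Let $V$ be the space of pairs in $\RR^p\times\RR^q$ in which both vectors have
coordinate sum zero.
For positions $c=(i,j)$ and $c'=(i',j')$, put
\[
[c,c']=(\varepsilon_{i'}-\varepsilon_i,\ \varepsilon_{j'}-\varepsilon_j)\in V,
\]
where the $\varepsilon_i$ are the unit vectors.
Sum matrices modulo constants are the linear forms on $V$, with
$u([c,c'])=u_{c'}-u_c$.
We call $[c,c']$ a \emph{tie} of $u$ if $c\ne c'$ and $u_c=u_{c'}$.
A non-constant $u$ is rigid if and only if its ties span $\ker u$, which has dimension
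$d=p+q-3$.
Repeating a row or a column, or deleting a repeated one, preserves rigidity and spread.
So $\kappa(p,q)$ is weakly increasing in $p$ and $q$.
\end{nota}

\begin{prop}\label{prop:kappa}
For all $p$, $q$ we have $\kappa(p,q)\le\binom{p+q-2}{p-1}$.
If $2\le p\le q$, then
\[
\kappa(p,q)\ge\left\lfloor\frac{p+q-2}{p-1}\right\rfloor^{p-1}
\quad\text{and}\quad
\kappa(p,p)\ge F_{2p-1}.
\]
\end{prop}

\begin{proof}
Let $u$ be rigid, and let the ties $r_1,\dots,r_d$ be a basis of $\ker u$.
We take coordinates on $V$ by dropping the first entry of both vectors.
Then $u$ is proportional to the linear form $\det(\,\cdot\,,r_1,\dots,r_d)$.
Consider the integer matrix with rows $[c,c'],r_1,\dots,r_d$.
Its first $p-1$ columns form part of the incidence matrix of a directed graph, so all
their minors are $0$ or $\pm1$.
The same is true of its last $q-1$ columns.
By Laplace expansion, its determinant has absolute value at most $\binom{p+q-2}{p-1}$.
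This proves the upper bound.

For the lower bounds we use an operation from~\cite[\S2.3]{man2}.
Let $u$ be rigid, with $x$ and $y$ increasing, and let $R_x$, $R_y$ be the ranges of
$x$ and $y$.
Append to $y$ a new entry that exceeds the last one by $R_x$.
The first entry of the new column then equals the last entry of the previous column, so
the new matrix is rigid.
This \emph{column step} replaces $(R_x,R_y)$ by $(R_x,R_x+R_y)$.
The analogous \emph{row step} replaces it by $(R_x+R_y,R_y)$.
Start with $x=(0,1)$ and $y=(0)$, and begin with a column step.
All entries remain integers and the difference $1$ always occurs, so the spread is
$R_x+R_y$.

Let $b=\lfloor(q-1)/(p-1)\rfloor$.
Perform $p-1$ blocks of $b$ column steps, separated by $p-2$ row steps.
At the end of a block the spread is at least $(b+1)R_x$, and the following row step
makes this spread the new value of $R_x$.
The final matrix has $p$ rows, at most $q$ columns, and spread at least $(b+1)^{p-1}$.
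If $p=q$, the steps alternate and end with $(R_x,R_y)=(F_{2p-3},F_{2p-2})$.
\end{proof}

\section{Additive matrices with late stability}\label{sec:lower}

In this section we prove Theorem~\ref{thm:bound}(b) and Corollary~\ref{cor:fib}.
We say that a rigid matrix $u=(x_i+y_j)$ is \emph{normalized} if $0=x_1<\dots<x_p$,
$0=y_1<\dots<y_q$, and its smallest positive difference is $1$.
Positions are ordered componentwise.
If $c<c'$, then $u_{c'}\ge u_c+1$.
In particular, the two positions of a tie are incomparable.

\begin{lemma}\label{lem:unit}
Let $u$ be normalized, with spread greater than $2$.
Then there are incomparable positions $c_0$, $c_0'$ with $u_{c_0'}=u_{c_0}+1$.
\end{lemma}

\begin{proof}
Take two positions whose entries differ by $1$.
If they lie in different rows and different columns, they are incomparable, since
otherwise the difference would be at least $2$.
So, after transposing if necessary, we may assume that $x_{i+1}-x_i=1$ for some $i$.

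Suppose $p\ge3$.
The indicator matrix of rows $i$ and $i+1$ is a sum matrix, and it is not of the form
$au+b$.
By rigidity, some position $c$ outside these rows is tied with one of $(i,j)$,
$(i+1,j)$, for some $j$.
Then $c$ is not in column $j$.
So $c$ and the other of these two positions lie in different rows and columns, and
their entries differ by $1$.

Suppose $p=2$.
Every tie joins $(2,j)$ and $(1,j+1)$ for some $j$ with $y_{j+1}-y_j=1$.
Rigidity, applied to the indicator matrix of the first $j$ columns, shows that this
holds for all $j<q$.
The spread is then $q$, so $q\ge3$.
We take $c_0=(2,1)$ and $c_0'=(1,3)$.
\end{proof}

Given $u$ as in the lemma, put $r_0=[c_0,c_0']$, and choose ties $r_l=[c_l,c_l']$,
$l\in[d]$, that form a basis of $\ker u$.
Then $r_0,\dots,r_d$ is a basis of $V$.
The idea of exchanging tied positions in a Young diagram, which we use next, appears
in~\cite[\S2.2]{man2}.

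\begin{prop}\label{prop:late}
Let $\xi=(\lambda,\mu,(m))$, with $\ell(\lambda)\le p$ and $\ell(\mu)\le q$.
Suppose that $\delta=(\lambda-(m),\,\mu-(m))$ is an integer combination of
$r_0,\dots,r_d$, and that
\[
k_0=\sum_i\lambda_ix_i+\sum_j\mu_jy_j>0.
\]
Then there is an additive $p\times q$ matrix with entries $1,\dots,pq$, whose triple
$\theta$ satisfies $L(k\xi,\theta)\ge kk_0$ for all $k\in\NN$.
\end{prop}

\begin{proof}
Since $u(\delta)=k_0$, we have $\delta=\sum_{l=0}^dk_lr_l$ for some integers
$k_1,\dots,k_d$.
Interchanging $c_l$ and $c_l'$ where needed, we may assume that $k_l\ge0$ for all $l$.
The vectors $r_1,\dots,r_d$ are linearly independent.
So there is a sum matrix $u^*$ near $u$, with distinct entries, that preserves all
strict inequalities between entries of $u$ and satisfies $u^*(r_l)>0$ for all $l$.
For $t\in[pq]$, let $\sigma_t$ be the set of positions of the $t$ smallest entries of
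$u^*$.
It is a Young diagram.
Let $A$ be the sum of the indicator matrices of the $\sigma_t$.
Then $A$ has entries $1,\dots,pq$, and $-u^*$ shows that it is additive.
Its triple is $\theta=\sum_t\theta(\sigma_t)$.
This triple is stable~\cite[Thm.~1.1]{val}, and $f=\prod_t\Delta_{\sigma_t}$ spans
$\HW(\theta)$.

For $l\ge1$, let $t_l$ be the least $t$ with $c_l\in\sigma_t$.
Let $t_0$ be the number of positions $c$ with $u_c\le u_{c_0}$.
For every $l\ge0$, the diagram $\sigma_{t_l}$ contains $c_l$ but not $c_l'$, and
\[
\{c\mid u_c<u_{c_l'}\}\subseteq\sigma_{t_l}\subseteq\{c\mid u_c\le u_{c_l}\}.
\]
So $c_l$ is maximal in $\sigma_{t_l}$, and every position smaller than $c_l'$ lies in
$\sigma_{t_l}$.
Since $c_l$ and $c_l'$ are incomparable, the set
\[
\widetilde\sigma_l=(\sigma_{t_l}\setminus\{c_l\})\cup\{c_l'\}
\]
is a Young diagram.
It differs from every $\sigma_t$, and
$\theta(\widetilde\sigma_l)=\theta(\sigma_{t_l})+(r_l,0)$.

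Let $n_t$ be the sum of the $k_l$ with $t_l=t$, and let $N=n_s$ be the largest of these
numbers.
Then $N\ge k_0>0$.
Also $s\ne1$, because there are two different Young diagrams of size $s$.
The polynomial
\[
h=\Delta_{\sigma_1}^{\,m}\ \prod_{l=0}^d\Delta_{\widetilde\sigma_l}^{\,k_l}\
\prod_{t=1}^{pq}\Delta_{\sigma_t}^{\,N-n_t}
\]
is a highest weight vector of weight
$m\theta(\sigma_1)+(\delta,0)+N\theta=\xi+N\theta$.
By Example~\ref{ex:det}, it is not divisible by $\Delta_{\sigma_s}$.
Hence $f$ does not divide $h^k$, and
\[
\g(k\xi+kN\theta)>\g(k\xi+(kN-1)\theta).
\]
Thus $L(k\xi,\theta)\ge kN\ge kk_0$.
\end{proof}

The \emph{reverse} of a normalized matrix $u$ is obtained from $\max u-u$ by reversing
the order of the rows and of the columns.
It is normalized, and it has the same spread.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Part~(a) follows from Theorem~\ref{thm:multi} and Proposition~\ref{prop:kappa}.
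For~(b), note that $\kappa=\kappa(p,q)\ge\kappa(2,3)=3$.
Take a rigid matrix of spread $\kappa$ and delete its repeated rows and columns.
After sorting and rescaling, we get a normalized matrix $u$ of size $p'\times q'$, with
$p'\le p$ and $q'\le q$, whose entries range from $0$ to $\kappa$.
Passing to the reverse if necessary, we may assume that the mean of its entries is at
least $\kappa/2$.
Let $\lambda$ and $\mu$ be the partitions of $m$ into $p'$ and $q'$ equal parts.
For a sufficiently divisible $m$, the vector $\delta$ is an integer combination of
$r_0,\dots,r_d$.
The number $k_0$ is $m$ times the mean of the entries of $u$.
So Proposition~\ref{prop:late} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fib}]
Let $u$ be the reverse of the $p\times p$ matrix constructed in the proof of
Proposition~\ref{prop:kappa}.
Then $x_2=F_{2p-4}$, $y_2=F_{2p-3}$, and the spread is $F_{2p-1}>2$.
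Let $r_1,\dots,r_d$ be the ties created by the $2p-3$ steps.
Let $r'$ be the vector $[c,c']$ given by the two rows that we started from, with
$u(r')=1$.
The tie created in a step has coefficient $\pm1$ on the new row or column, and involves
no later one.
Hence $r',r_1,\dots,r_d$ is a basis of the lattice $V\cap\ZZ^{2p}$.
Since $u(r_0)=1$, so is $r_0,r_1,\dots,r_d$.
Proposition~\ref{prop:late} now applies to $\xi=((1,1),(1,1),(2))$, with
$k_0=x_2+y_2=F_{2p-2}$.
\end{proof}

\section{Relations with known stability results}\label{sec:rel}

\begin{addtri}\label{par:additive}
We explain how additive stability fits into Theorem~\ref{thm:main}.
Let $A$ be additive, with triple $\theta=(\alpha,\beta,\gamma)$ and $r=\ell(\gamma)$.
We may choose $x$ and $y$ strictly decreasing, with distinct sums
$w_1>\dots>w_{pq}$, and we put $w_{pq+1}=w_{pq}-1$.
If $\sigma_s$ is the set of positions of $w_1,\dots,w_s$, then
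$\theta=\sum_s(\gamma_s-\gamma_{s+1})\,\theta(\sigma_s)$.
For each $s$ with $\gamma_s>\gamma_{s+1}$, interchange the entries $s$ and $s+1$ of
$(-w_1,\dots,-w_{r+1})$, and let $z$ consist of the first $r$ entries of the result.
Then $\tau=(x,y,z)$ is critical, and
\[
\pair\tau\theta=(\gamma_s-\gamma_{s+1})(w_s-w_{s+1})>0.
\]
View a tensor as a $pq\times r$ matrix.
Gaussian elimination on its columns shows that $\pi_\tau$ is birational onto
$\{\Delta_{\sigma_s}=0\}$.
Hence $\Theta(\tau)=\theta(\sigma_s)$, and we recover the theorem of Vallejo and
Manivel.
\end{addtri}

\begin{exam}
The triple $\theta=((7,1),(5,3),(4,4))$ is not the triple of an additive
matrix~\cite[Ex.~6.3]{val}.
The vectors $\tau_1=((0,-1),(0,0),(0,1))$ and $\tau_2=((0,0),(0,-1),(0,1))$ are
critical, with
\[
\Theta(\tau_1)=((2),(1,1),(1,1)),\qquad\Theta(\tau_2)=((1,1),(2),(1,1)).
\]
We have $\theta=3\Theta(\tau_1)+\Theta(\tau_2)$, $\pair{\tau_1}\theta=3$ and
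$\pair{\tau_2}\theta=1$.
So $\theta$ is stable.
\end{exam}

\begin{exam}
Let $\tau=((0,1),(0,1),(-1,0))$.
Then $|S(\tau)|=4$ and $\inv(\tau)=3$.
Applying the three divided differences to
\[
(\sa_1+\sbb_1+\scc_1)(\sa_2+\sbb_1+\scc_1)(\sa_1+\sbb_2+\scc_1)(\sa_1+\sbb_1+\scc_2)
\]
gives $\Theta(\tau)=((2,2),(2,2),(2,2))$, and $\pair\tau{\Theta(\tau)}=2$.
This recovers the stable triple treated in~\cite[\S8]{stem}.
\end{exam}

\begin{oldbounds}
Vallejo remarks in~\cite[\S7]{val} that his proof of additive stability gives no
explicit bound.
He also remarks that, for the triples $(\alpha,\alpha,(|\alpha|))$, the method
of~\cite{vdiag} gives both a bound and independent parameters.
Theorem~\ref{thm:multi} provides both for every stable triple.
For the special triples treated in~\cite{bor,bri1,pp,pel1,vdiag}, the bounds given
there can be much smaller than our uniform bound.
By Theorem~\ref{thm:slope}, however, when the limit coefficient is positive, no bound
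is asymptotically smaller along the ray of $\xi$ than $kt_0+1$.

We have not removed the factor $4$ between the two parts of Theorem~\ref{thm:bound}.
Nor do we know the exact growth rate of $\kappa(p,p)$, which lies between $F_{2p-1}$
and $\binom{2p-2}{p-1}$.
\end{oldbounds}

{\small
\begin{thebibliography}{99}

\bibitem{bv} V. Baldoni and M. Vergne,
Multiplicity of compact group representations and applications to Kronecker
coefficients, {\tt arXiv:1506.02472}.

\bibitem{bel1} P. Belkale,
Extremal rays in the Hermitian eigenvalue problem, {\tt arXiv:1705.10580}.

\bibitem{bel2} P. Belkale,
Rigid local systems and the multiplicative eigenvalue problem,
{\tt arXiv:2005.12457}.

\bibitem{bor} E. Briand, R. Orellana and M. Rosas,
The stability of the Kronecker product of Schur functions,
\emph{J. Algebra} \textbf{331} (2011), 11--27.

\bibitem{bri1} M. Brion,
Stable properties of plethysm: on two conjectures of Foulkes,
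\emph{Manuscripta Math.} \textbf{80} (1993), 347--371.

\bibitem{bri2} M. Brion,
Equivariant Chow groups for torus actions,
\emph{Transform. Groups} \textbf{2} (1997), 225--267.

\bibitem{flrs} P.C. Fishburn, J.C. Lagarias, J.A. Reeds and L.A. Shepp,
Sets uniquely determined by projections on axes II. Discrete case,
\emph{Discrete Math.} \textbf{91} (1991), 149--159.

\bibitem{hes} W.H. Hesselink,
Desingularizations of varieties of nullforms,
\emph{Invent. Math.} \textbf{55} (1979), 141--163.

\bibitem{kem} G.R. Kempf,
Instability in invariant theory,
\emph{Ann. of Math.} \textbf{108} (1978), 299--316.

\bibitem{kie} J. Kiers,
Extremal rays of the embedded subgroup saturation cone, {\tt arXiv:1909.09262}.

\bibitem{kir} F.C. Kirwan,
``Cohomology of quotients in symplectic and algebraic geometry'',
Mathematical Notes 31, Princeton Univ. Press, 1984.

\bibitem{kly} A. Klyachko,
Quantum marginal problem and representations of the symmetric group,
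{\tt arXiv:quant-ph/0409113}.

\bibitem{lit} D.E. Littlewood,
Products and plethysms of characters with orthogonal, symplectic and symmetric groups,
\emph{Canad. J. Math.} \textbf{10} (1958), 17--32.

\bibitem{man0} L. Manivel,
Applications de Gauss et pl\'ethysme,
\emph{Ann. Inst. Fourier} \textbf{47} (1997), 715--773.

\bibitem{man1} L. Manivel,
On the asymptotics of Kronecker coefficients,
\emph{J. Algebraic Combin.} \textbf{42} (2015), 999--1025.

\bibitem{man2} L. Manivel,
On the asymptotics of Kronecker coefficients, 2, {\tt arXiv:1412.1782}.

\bibitem{mur} F.D. Murnaghan,
The analysis of the Kronecker product of irreducible representations of the symmetric
group, \emph{Amer. J. Math.} \textbf{60} (1938), 761--784.

\bibitem{nes} L. Ness,
A stratification of the null cone via the moment map,
\emph{Amer. J. Math.} \textbf{106} (1984), 1281--1329.

\bibitem{pp} I. Pak and G. Panova,
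Bounds on the Kronecker coefficients, {\tt arXiv:1406.2988}.

\bibitem{par} P.-E. Paradan,
Stability property of multiplicities of group representations,
{\tt arXiv:1510.05080}.

\bibitem{pel1} M. Pelletier,
A geometric approach to the stabilisation of certain sequences of Kronecker
coefficients, {\tt arXiv:1606.05475}.

\bibitem{pel2} M. Pelletier,
Production of faces of the Kronecker cone containing only stable triples,
{\tt arXiv:1805.10218}.

\bibitem{ss} S.V. Sam and A. Snowden,
Proof of Stembridge's conjecture on stability of Kronecker coefficients,
\emph{J. Algebraic Combin.} \textbf{43} (2016), 1--10.

\bibitem{stem} J.R. Stembridge,
Generalized stability of Kronecker coefficients, preprint, 2014.

\bibitem{vdiag} E. Vallejo,
A diagrammatic approach to Kronecker squares,
\emph{J. Combin. Theory Ser. A} \textbf{127} (2014), 243--285.

\bibitem{val} E. Vallejo,
Stability of Kronecker coefficients via discrete tomography, {\tt arXiv:1408.6219}.

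\end{thebibliography}
}
\end{document}
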